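\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,tmargin=3.5cm,bmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqb}{\overline{\mathbb{F}}_q}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
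\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}


\begin{document}

\title[A short proof of the geometric main conjectures]{A short proof of the geometric main conjectures in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two Equivariant Main Conjectures established by Bley and Popescu along the real Drinfeld modular towers of a global function field. An elementary lemma on profinite group algebras replaces the structure theory of non-Noetherian Iwasawa algebras and the function field case of Leopoldt's conjecture. The argument applies to every abelian tower which is ramified at finitely many places and is pro-$p$ over a finite layer, with a condition on decomposition groups for the second conjecture. The finite level theorem of Greither and Popescu, which the original proof quotes, is reproved at the prime $p$ from classical results of Tsen and Weil.
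\end{abstract}

\maketitle

\section{Introduction and Notations}

\subsection{Arithmetic Iwasawa Theory}
Let $k$ be a global function field of characteristic $p$ with exact constant field $\Fq$. Put $\Gamma:=G(\Fqb/\Fq)$ and let $\gamma\in\Gamma$ be the $q$-power map. Fix disjoint, finite, non-empty sets $S$ and $\Sigma$ of places of $k$. If $L/k$ is a finite abelian extension, unramified outside $S$, with Galois group $G$, then
\begin{equation}\label{Euler}
\Theta_{S,\Sigma}(u):=\prod_{v\in\Sigma}\bigl(1-\sigma_v^{-1}(qu)^{d_v}\bigr)\prod_{v\notin S}\bigl(1-\sigma_v^{-1}u^{d_v}\bigr)^{-1}
\end{equation}
is a polynomial in $\Z[G][u]$ (see \cite[Ch.~V]{Tate} and \cite[\S4]{GP}). Here $\sigma_v\in G$ is the Frobenius element of $v$ and $d_v$ is the degree of $v$ over $\Fq$. The same data define a Picard $1$-motive $M_{S,\Sigma}$, whose Tate modules satisfy a main conjecture along the constant field tower.

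\begin{theorem}[Greither--Popescu \cite{GP}]\label{GPthm}
For every prime $\ell$, the module $T_\ell(M_{S,\Sigma})$ is projective over $\Z_\ell[G]$, and its Fitting ideal over $\Z_\ell[[G\times\Gamma]]$ is generated by $\Theta_{S,\Sigma}(\gamma^{-1})$.
\end{theorem}

Only $\ell=p$ concerns us. In that case the Tate module is independent of $\Sigma$ and is written $T_p(M_S)$. We write $\Fitt$ for the $0$-th Fitting ideal and $\pd$ for projective dimension. A module is torsion if each of its elements is killed by a non-zero divisor. Characters take values in $\Qpb^\times$ and have open kernel.

\subsection{Geometric Iwasawa Theory}\label{geom}
Fix a place $v_\infty$ of $k$ and let $A\subseteq k$ be the ring of functions regular away from $v_\infty$. Choose a non-zero ideal $\frf$ and a maximal ideal $\frp\nmid\frf$ of $A$. For $n\ge0$, let $L_n:=H_{\frf\frp^{n+1}}$ be the real ray class field modulo $\frf\frp^{n+1}$, where ``real'' means that $v_\infty$ splits completely. Hayes \cite{Hayes} constructed these fields from the torsion of rank one Drinfeld modules. Set
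\[
L_\infty:=\bigcup_nL_n,\qquad G_\infty:=G(L_\infty/k),\qquad R:=\Zp[[G_\infty]],\qquad \Lambda:=\Zp[[G_\infty\times\Gamma]].
\]
Assume that $S$ contains the places which ramify in $L_\infty/k$. The standard choice is the set of prime divisors of $\frf\frp$. A superscript $(n)$ marks the objects attached to $L_n/k$. The two Iwasawa modules to be studied are the limits under the norm maps
\[
T_p(M_S^{(\infty)}):=\varprojlim_nT_p(M_S^{(n)}),\qquad
\nabla_S^{(\infty)}:=\varprojlim_n\nabla_S^{(n)},
\]
where $\nabla_S^{(n)}:=T_p(M_S^{(n)})_\Gamma$ is a module of Ritter--Weiss type. By \eqref{Euler}, the polynomials $\Theta^{(n)}_{S,\Sigma}(u)$ are compatible under restriction. Their values at $\gamma^{-1}$ and at $1$ therefore define elements $\Theta^{(\infty)}_{S,\Sigma}(\gamma^{-1})\in\Lambda$ and $\Theta^{(\infty)}_{S,\Sigma}(1)\in R$. Our goal is a short proof of the two main theorems of \cite{BP}.

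\begin{theorem}[Bley--Popescu]\label{I-intro}
The $\Lambda$-module $T_p(M_S^{(\infty)})$ is finitely generated and torsion. Moreover,
\begin{enumerate}
\item $\pd_\Lambda T_p(M_S^{(\infty)})=1$, unless the module is zero;
\item $\Fitt_\Lambda T_p(M_S^{(\infty)})=\Theta^{(\infty)}_{S,\Sigma}(\gamma^{-1})\cdot\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bley--Popescu]\label{II-intro}
Suppose that $v_\infty\notin S$, as is the case for the standard choice of $S$. Then the $R$-module $\nabla_S^{(\infty)}$ is finitely generated and torsion. Moreover,
\begin{enumerate}
\item $\pd_R\nabla_S^{(\infty)}=1$, unless the module is zero;
\item $\Fitt_R\nabla_S^{(\infty)}=\Theta^{(\infty)}_{S,\Sigma}(1)\cdot R$.
\end{enumerate}
\end{theorem}

The exception for the zero module is left implicit in \cite{BP}. It does occur; see \S\ref{Carlitz}.

Main conjectures along such towers were proved earlier for the Carlitz module by Angl\`es, Bandini, Bars and Longhi \cite{ABBL}, and extended by Bandini and Coscelli \cite{BC}. After \cite{BP}, Burns, Daoud and Liang \cite{BDL} obtained more general versions by means of Weil-\'etale cohomology and a structure theory for modules over non-Noetherian rings. Popescu and Yin \cite{PY} proved general theorems on Fitting ideals of projective limits over such rings. For noncommutative extensions of Theorem \ref{GPthm}, see Witte \cite{Witte}. None of these results is used here.

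The delicate point is that $\Theta^{(\infty)}_{S,\Sigma}(1)$ is a non-zero divisor, although its images at finite level usually are zero divisors. In \cite{BP}, structure theorems for local units and for pro-$p$ groups are used to embed $R$ in a finite product of power series rings in infinitely many variables. For each factor, a character at which the $L$-value is non-zero is then constructed, using Kisilevsky's function field version of Leopoldt's conjecture \cite{Kis}.

We need neither the structure of $R$ nor any such character. If $x\in R$ annihilates $\Theta^{(\infty)}_{S,\Sigma}(1)$, and $g_v$ lies in the decomposition group of $v$, then every character kills $x\prod_{v\in S}(g_v-1)$, so this product is zero. But a non-zero $\Zp$-valued measure cannot be invariant under an infinite pro-$p$ group, and this forces $x=0$. The same lemma handles $\Theta^{(\infty)}_{S,\Sigma}(\gamma^{-1})$. Since $T_p(M_S^{(\infty)})$ is projective over $R$, both theorems can then be read off from one characteristic polynomial. No limits of resolutions, Fitting ideals or Tate sequences are taken.

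The input at finite level, Proposition \ref{finite}, is the same as in \cite{BP}, where it is quoted from \cite{GP}. The proof in \cite{GP} uses the Deuring--Shafarevich formula and crystalline cohomology. The Appendix gives a direct proof which uses neither. Thus \S\S2--3 replace the arguments of \cite{BP}, and with the Appendix the whole proof rests on textbook results.

\begin{remark}
We keep three ideas from the earlier proofs: the presentation of a Tate module by its Frobenius action \cite{GP}, the choice of norm-compatible bases \cite[\S3.2]{BP}, and the use of $\{v,v_\infty\}$-units to find elements of decomposition groups \cite[\S2.2]{BP}. Multiplying by elements which vanish on the zero set of a given measure is a familiar device over $\Zp[[\Zp^d]]$, where it is combined with a theorem of Monsky \cite{Monsky}; see for instance \cite{LLTT}.
\end{remark}

\section{Class field theory and geometric towers}

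\subsection{Real ray class towers}
We will use only two properties of $L_\infty/k$.

\begin{definition}
A \emph{$p$-tower} is a chain $L_0\subseteq L_1\subseteq\cdots$ of finite abelian extensions of $k$, unramified outside $S$, such that every $G(L_n/L_0)$ is a $p$-group. The notation of \S\ref{geom} applies to any $p$-tower. We write $G_v\subseteq G_\infty$ for the decomposition group of a place $v$.
\end{definition}

\begin{prop}\label{cft}
The fields $L_n=H_{\frf\frp^{n+1}}$ form a $p$-tower, in which $G_v$ is infinite for every $v\neq v_\infty$.
\end{prop}

\begin{proof}
Let $U_w^{(i)}$ be the $i$-th unit group of the completion $k_w$, with $U_w^{(0)}$ the full unit group, and let $\rec_w\colon k_w^\times\to G_w$ be the local reciprocity map. By definition, $L_n$ is the class field of the group of id\`eles $k^\times W_n$, where
\[
W_n:=k_{v_\infty}^\times\times\prod_{w\ne v_\infty}U_w^{(\ord_w(\frf\frp^{n+1}))}.
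\]
An element of $k^\times\cap W_0$ is a constant congruent to $1$ modulo $\frp$, so it equals $1$. Hence $G(L_n/L_0)\simeq W_0/W_n=U_\frp^{(1)}/U_\frp^{(n+1)}$, which is a $p$-group. This also shows that $\rec_\frp$ is injective on $U_\frp^{(1)}$, so $G_\frp$ is infinite.

Now let $v\ne\frp,v_\infty$. As $\Pic(A)$ is finite, some positive power of the ideal $v$ has a generator $x$. Replacing $x$ by a power, we may assume that $x\in U_w^{(\ord_w(\frf\frp))}$ for all $w\neq v,v_\infty$. Then $\rec_w(x)=1$ for all $w\ne v,\frp$, and the reciprocity law gives $\rec_v(x)=\rec_\frp(x)^{-1}$. This element of $G_v$ has infinite order, because $x\in U^{(1)}_\frp$ is not a root of unity.
\end{proof}

\subsection{An example: the Carlitz module}\label{Carlitz}
Take $A=\Fq[t]$, $\frf=A$ and $S=\{\frp\}$. Then $L_n$ is the maximal real subfield of the field of $\frp^{n+1}$-torsion points of the Carlitz module, and $G(L_n/k)\simeq(A/\frp^{n+1})^\times/\Fq^\times$. If $\frp=(t)$, then $L_0=k$. The projective line has trivial Jacobian and $S$ is a single rational point, so $T_p(M_S^{(0)})=0$ by \eqref{motive} below. By Lemma \ref{limit}, the modules in Theorems \ref{I-intro} and \ref{II-intro} both vanish in this case.

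\section{The equivariant main conjectures}

\subsection{Review of the finite layers}\label{review}
Let $L/k$ be finite abelian and unramified outside $S$, with group $G$. Let $X$ be the smooth projective curve over $\Fq$ with function field $L$, and let $J$ be its Jacobian over $\Fq$. The curve $\bar X:=X\times_{\Fq}\Fqb$ need not be connected, and over $\Fqb$ the variety $J$ is the product of the Jacobians of its components. Let $\bar S\subseteq\bar X$ be the set of points above $S$. Let $D\subseteq\Div(\bar S)$ be the group of divisors supported on $\bar S$ which have degree zero on each component.

The $1$-motive $M_S$ is the class map $D\to J(\Fqb)$. By definition,
\[
M_S[p^m]:=\{(c,x)\in J(\Fqb)\times D: p^mc=[x]\}\otimes\Z/p^m,\qquad
T:=T_p(M_S):=\varprojlim_mM_S[p^m].
\]
One has $T/p=M_S[p]$, and there is an exact sequence of continuous $G\times\Gamma$-modules
\begin{equation}\label{motive}
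0\longrightarrow T_p(J)\longrightarrow T\longrightarrow D\otimes\Zp\longrightarrow0
\end{equation}
whose terms are free of finite rank over $\Zp$ (see \cite[\S2]{GP}).

If $k\subseteq L'\subseteq L$, push-forward of divisors gives the norm map $T\to T'$, where primes mark the objects attached to $L'$. Its composite with the pull-back $T'\hookrightarrow T$ is $\sum_{h\in G(L/L')}h$, so this is the transition map used in \cite{BP}.

The following facts are due to Greither and Popescu \cite[\S\S3--4]{GP}. We prove them in the Appendix.

\begin{prop}\label{finite}
With the above notation, the following hold.
\begin{enumerate}
\item $T$ is a projective $\Zp[G]$-module.
\item The norm map induces an isomorphism $T_{G(L/L')}\simeq T'$.
\item Let $P(u):=\det_{\Zp[G]}(1-u\gamma\mid T)$. Then $\Theta_{S,\Sigma}(u)=P(u)Q(u)$ for a polynomial $Q\in\Zp[G][u]$ such that $Q(\gamma^{-1})$ is a unit of $\Zp[[G\times\Gamma]]$.
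\end{enumerate}
\end{prop}

As usual, the determinant of an endomorphism of a finitely generated projective module is computed after extending it by the identity to a free module. It commutes with base change.

\subsection{The main conjecture over $\Lambda$}
Fix a $p$-tower. We abbreviate
\[
G_n:=G(L_n/k),\qquad R_n:=\Zp[G_n],\qquad T_n:=T_p(M_S^{(n)}),\qquad \Theta_n:=\Theta_{S,\Sigma}^{(n)},
\]
and use $T_\infty$ and $\Theta_\infty$ likewise. Let $P_n$ and $Q_n$ be the polynomials of Proposition \ref{finite}(3) for $L_n$. The group $G_\infty$ is the product of a pro-$p$ group and a finite group $\Delta$ of order prime to $p$, and each $G_n$ is the product of $\Delta$ and a $p$-group. By Proposition \ref{cft}, the next result contains Theorem \ref{I-intro}.

\begin{theorem}[EMC-I]\label{I}
For every $p$-tower, $T_\infty$ is a finitely presented torsion $\Lambda$-module with Fitting ideal $\Theta_\infty(\gamma^{-1})\Lambda$. If it is non-zero, its projective dimension is $1$.
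\end{theorem}

We will write $T_\infty$ as the cokernel of an endomorphism whose determinant is a unit multiple of $\Theta_\infty(\gamma^{-1})$. That this element is a non-zero divisor is shown in \S\ref{nzd}, which depends only on \S\ref{review}.

\begin{lemma}\label{limit}
The $R$-module $T_\infty$ is finitely generated and projective, and $R_n\otimes_RT_\infty\simeq T_n$ for all $n$. It vanishes if and only if $T_0$ does.
\end{lemma}

\begin{proof}
Let $e$ be one of the finitely many primitive idempotents of $\Zp[\Delta]$. The rings $eR_n$ are local. By Proposition \ref{finite}(1)--(2), the $eR_n$-module $eT_n$ is free, of rank $m$ independent of $n$, and the transition maps are onto. Lift a basis of $eT_0$ to elements $t_1,\dots,t_m\in eT_\infty$. By Proposition \ref{finite}(2) and Nakayama's lemma, their images generate $eT_n$, and so form a basis. The resulting isomorphisms $(eR_n)^m\simeq eT_n$ are compatible and give $(eR)^m\simeq eT_\infty$.
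\end{proof}

\begin{lemma}\label{det}
Let $\Phi$ be an endomorphism of a finitely generated projective module over a commutative ring. If $\det\Phi$ is a non-zero divisor, then $C:=\coker\Phi$ is finitely presented and torsion, $\Fitt C=(\det\Phi)$, and $\pd C=1$ unless $C=0$.
\end{lemma}

\begin{proof}
Extending $\Phi$ by the identity, we may assume that it is a square matrix. Then $\Fitt C=(\det \Phi)$ by definition. The adjugate matrix shows that $\Phi$ is injective, so that $\pd C\le1$, and that $\det\Phi$ kills $C$. A projective module killed by a non-zero divisor is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
By Lemma \ref{limit}, the polynomial
\[
P_\infty(u):=\det\nolimits_R(1-u\gamma\mid T_\infty)\in R[u]
\]
is defined and maps to $P_n(u)$ for every $n$. Since $P_n(0)=1$, we have $Q_n=\Theta_n/P_n$ in $R_n[[u]]$, so the $Q_n$ are compatible as well. The units $Q_n(\gamma^{-1})$ thus define $\varepsilon\in\Lambda^\times$ with
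\begin{equation}\label{unit}
\Theta_\infty(\gamma^{-1})=\varepsilon\cdot P_\infty(\gamma^{-1}).
\end{equation}

Let $C$ be the cokernel of the endomorphism $\Phi:=1-\gamma^{-1}\otimes\gamma$ of the finitely generated projective $\Lambda$-module $\Lambda\otimes_RT_\infty$. It is a compact Hausdorff $\Lambda$-module, and multiplication induces a map $\mu\colon C\to T_\infty$. The map $T_\infty\to C$ sending $t$ to the class of $1\otimes t$ is continuous and $R$-linear. It commutes with $\gamma$, because $\Phi(\gamma\otimes t)=\gamma\otimes t-1\otimes\gamma t$. As $R[\gamma^{\pm1}]$ is dense in $\Lambda$, it is $\Lambda$-linear, and therefore inverse to $\mu$.

So $T_\infty\simeq\coker\Phi$, with $\det\Phi=P_\infty(\gamma^{-1})$. The theorem follows from \eqref{unit}, Proposition \ref{regular}(1) and Lemma \ref{det}.
\end{proof}

\subsection{Co-descent to $G_\infty$}
By Proposition \ref{cft}, the next result contains Theorem \ref{II-intro}.

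\begin{theorem}[EMC-II]\label{II}
Consider a $p$-tower in which $G_v$ is infinite for all $v\in S$. Then $\nabla_S^{(\infty)}\simeq(T_\infty)_\Gamma$ is a finitely presented torsion $R$-module with Fitting ideal $\Theta_\infty(1)R$. If it is non-zero, its projective dimension is $1$.
\end{theorem}

\begin{proof}
Projective limits are exact on compact modules, so $\nabla_S^{(\infty)}$ is the cokernel of $1-\gamma$ on the projective $R$-module $T_\infty$. This endomorphism has determinant $P_\infty(1)$. Applying the projection $\Lambda\to R$, $\gamma\mapsto1$, to \eqref{unit} shows that $P_\infty(1)$ is a unit multiple of $\Theta_\infty(1)$. Now use Proposition \ref{regular}(2) and Lemma \ref{det}.
\end{proof}

\subsection{Consequences for class groups}
We also recover the results of \cite[\S3.4]{BP} on $\mathfrak X:=\varprojlim_n(\Pic^0(L_n)\otimes\Zp)$. For an $R$-module $N$, put $N^\sharp:=(1-e_\Delta)N$, where $e_\Delta:=|\Delta|^{-1}\sum_{\delta\in\Delta}\delta$.

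\begin{coro}[EMC-III]
Let $L_n=H_{\frp^{n+1}}$ and $S=\{\frp\}$. Assume that $\frp$ is inert in the real Hilbert class field $H_A$, and put $d:=[H_A:k]\,d_\frp$. Then $\mathfrak X^\sharp\simeq\nabla_S^{(\infty),\sharp}$, and if $p\nmid d$ then $\mathfrak X\simeq\nabla_S^{(\infty)}$. Hence the conclusions of Theorem \ref{II-intro} hold for $\mathfrak X^\sharp$ over $R^\sharp$, and for $\mathfrak X$ over $R$ if $p\nmid d$.
\end{coro}

\begin{proof}
Use the notation of \S\ref{review} for $L=L_n$. As $L_n/H_A$ is totally ramified above $\frp$, the set $\bar S$ is one $\Gamma$-orbit of size $d$, on which $G_n$ acts through powers of $\gamma$. If $\bar X$ has $c$ components, then $D$ is the ideal generated by $\gamma^c-1$ in $\Div(\bar S)\simeq\Z[\gamma]/(\gamma^d-1)$. Hence $D^\Gamma=0$, and $D_\Gamma$ is cyclic of order $d/c$ with trivial $G_n$-action. Also, $T_p(J)_\Gamma\simeq J(\Fq)\otimes\Zp=\Pic^0(L_n)\otimes\Zp$. Therefore \eqref{motive} gives exact sequences
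\[
0\longrightarrow\Pic^0(L_n)\otimes\Zp\longrightarrow\nabla_S^{(n)}\longrightarrow D_\Gamma\otimes\Zp\longrightarrow0,
\]
compatible with norms. The last term has trivial $\sharp$-part, and it vanishes if $p\nmid d$.
\end{proof}

\subsection{$\Theta_\infty(\gamma^{-1})$ and $\Theta_\infty(1)$ are non-zero divisors}\label{nzd}
Both facts come from the following lemma.

\begin{lemma}\label{key}
Let $\calG$ be an abelian profinite group, and let $H_1,\dots,H_s$ be closed subgroups whose pro-$p$ parts are infinite. Let $\theta\in\Zp[[\calG]]$. Suppose that every character $\chi$ of $\calG$ with $\chi(\theta)=0$ is trivial on at least one $H_i$. Then $\theta$ is a non-zero divisor.
\end{lemma}

\begin{proof}
We first show that an element $y\in\Zp[[\calG]]$ fixed by $H=H_i$ is zero. Let $V\subseteq U$ be open subgroups of $\calG$. The group $(H\cap U)/(H\cap V)$ acts freely on each fibre of $\calG/V\to\calG/U$, and it preserves the coefficients of the image of $y$ in $\Zp[\calG/V]$. So its order divides the image of $y$ in $\Zp[\calG/U]$. As $V$ shrinks, this order becomes divisible by arbitrarily large powers of $p$. Hence $y$ has image zero in every $\Zp[\calG/U]$, and $y=0$.

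Now suppose that $\theta x=0$ with $x\ne0$. By the first step, we can choose $h_1\in H_1,\dots,h_s\in H_s$ one after another so that
\[
z:=(h_s-1)\cdots(h_1-1)\,x\neq0.
\]
Let $\chi$ be a character. If $\chi(\theta)\ne0$, then $\chi(x)=0$. If $\chi(\theta)=0$, then $\chi(h_i)=1$ for some $i$. In both cases $\chi(z)=0$. Characters separate the elements of each $\Zp[\calG/U]$, so $z=0$, a contradiction.
\end{proof}

\begin{prop}\label{regular}
For every $p$-tower, the following hold.
\begin{enumerate}
\item $\Theta_\infty(\gamma^{-1})$ is a non-zero divisor in $\Lambda$.
\item If $G_v$ is infinite for all $v\in S$, then $\Theta_\infty(1)$ is a non-zero divisor in $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to treat $\Theta_n(\gamma^{-1})\in\Zp[[G_n\times\Gamma]]$ for each $n$. A character $(\chi,\psi)$ of $G_n\times\Gamma$ kills this element exactly when $\psi(\gamma)^{-1}$ is a root of $\chi(\Theta_n)$, a polynomial with constant term $1$. There are only finitely many such pairs, so all of them are trivial on one open subgroup of $\Gamma\simeq\widehat\Z$. Apply Lemma \ref{key} to that subgroup.

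(2) Let $\chi$ be a character of $G_\infty$ which kills $\Theta_\infty(1)$. Choose $n$ so that $\chi$ factors through $G_n$, and use the notation of \S\ref{review} for $L=L_n$. Since $Q_n(1)$ is a unit, $\chi(P_n(1))=0$. Thus $\gamma$ fixes a non-zero vector in the $\chi$-eigenspace of $T_n\otimes\Qpb$. As $J(\Fq)$ is finite, $\gamma-1$ is injective on $T_p(J)$. By \eqref{motive}, our vector therefore has non-zero image in
\[
(\Div(\bar S)\otimes\Qpb)^\Gamma\simeq\bigoplus_{v\in S}\Qpb[G_n/G_{n,v}],
\]
where $G_{n,v}$ is the image of $G_v$ in $G_n$. So $\chi$ is trivial on $G_v$ for some $v\in S$. These groups have infinite pro-$p$ parts, because $\Delta$ is finite, and Lemma \ref{key} applies.
\end{proof}

\section{Appendix (The finite layers, via the theorems of Tsen and Weil)}

We prove Proposition \ref{finite}, in the notation of \S\ref{review}. Put $\bar L:=L\otimes_{\Fq}\Fqb$ and $Y:=\bar X\setminus\bar S$. The group $G$ acts freely on the closed points of $Y$, so $\Div(Y)$ is a free $\Z[G]$-module.

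\subsection{Projectivity and co-descent}
We use two standard facts. If $E/E_0$ is a finite Galois extension of function fields in one variable over $\Fqb$, then $E^\times$ is cohomologically trivial, by Tsen's theorem and Hilbert's Theorem 90 \cite[Ch.~X, \S7]{Serre}. If $\Pi$ is a finite $p$-group, then every cohomologically trivial $\Fp[\Pi]$-module is free \cite[Ch.~IX, \S4]{Serre}.

\begin{proof}[Proof of Proposition \ref{finite}(1)--(2)]
We start from the description of $M_S[p]$ in \cite[Prop.~2.9]{GP}, in the form of an exact sequence of $\Fp[G]$-modules
\begin{equation}\label{Kummer}
0\longrightarrow T/p\longrightarrow\bar L^\times/\bar L^{\times p}\xrightarrow{\ \dv\ }\Div(Y)/p\longrightarrow0.
\end{equation}
The first map sends a pair $([E],x)$ to a function $f$ with $\dv f=pE-x$. It is well defined because constants are $p$-th powers. If $f$ is a $p$-th power, then $x=px'$ and $[E]=[x']$, so the pair is divisible by $p$, since $J(\Fqb)$ is divisible. This proves injectivity. As $\bar S$ meets every component of $\bar X$, every divisor on $Y$ extends to a divisor on $\bar X$ of degree zero on each component. This gives exactness in the middle. It also shows that $\Pic(Y)$ is a quotient of $J(\Fqb)$, hence divisible, which gives exactness on the right.

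The $G$-module $\bar L^\times$ is induced from the $G(L\Fqb/k\Fqb)$-module $(L\Fqb)^\times$, so it is cohomologically trivial. It has no $p$-torsion, so $\bar L^\times/\bar L^{\times p}$ is cohomologically trivial too. The last term of \eqref{Kummer} is free over $\Fp[G]$, so the sequence splits and $T/p$ is cohomologically trivial. Thus $T/p$ is free over $\Fp[\Pi]$, where $\Pi$ is the Sylow $p$-subgroup of $G$. Lifting a basis and comparing $\Zp$-ranks, we see that $T$ is free over $\Zp[\Pi]$. Since $[G:\Pi]$ is invertible in $\Zp$, this proves (1).

Let $H:=G(L/L')$. By cohomological triviality, the norm induces $(\bar L^\times)_H\simeq(\bar L^\times)^H=(\bar L')^\times$. Push-forward induces $\Div(Y)_H\simeq\Div(Y')$. The sequence \eqref{Kummer} is compatible with these maps and, being split, it stays exact on taking $H$-coinvariants. Comparison with the sequence for $L'$ shows that $T_H\to T'$ is an isomorphism modulo $p$. So this map is onto. It splits over $\Zp$ because $T'$ is $\Zp$-free, and its kernel then vanishes by Nakayama's lemma. This proves (2).
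\end{proof}

\subsection{The characteristic polynomial of Frobenius}
We use two results of Weil.

\begin{itemize}
\item[(W1)] An endomorphism $\beta$ of an abelian variety has a monic characteristic polynomial $c_\beta\in\Z[t]$, which may be computed on $T_\ell$ for any $\ell\ne p$. If $a_i$ are its roots, then $\deg f(\beta)=\prod_if(a_i)$ for all $f\in\Z[t]$. We put $\Tr\beta:=\sum_ia_i$. (See \cite[\S12]{MilneAV}.)
\item[(W2)] A non-constant self-map $\phi$, with zero differential, of a connected smooth projective curve over $\Fqb$ has exactly $1+\deg\phi-\Tr\phi_*$ fixed points, where $\phi_*$ is the induced endomorphism of the Jacobian. (See \cite[\S11]{MilneJV}.)
\end{itemize}

Let $F$ be the $q$-power Frobenius endomorphism of $\bar X$. It induces the Frobenius endomorphism of $J$, and it acts on $\Fqb$-points as $\gamma$ does. We view all roots in $\Qpb$ and write $|\cdot|_p$ for the absolute value. The next lemma is classical. We prove it by the method Weil used for $T_\ell$ (compare \cite[\S12]{MilneAV}).

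\begin{lemma}\label{unitroots}
Let $g\in G$, $r\geq1$ and $\beta:=g^{-1}F^r\in\mathrm{End}(J)$. The eigenvalues $b_j$ of $\beta$ on $T_p(J)$ are, with multiplicity, those roots $a_i$ of $c_\beta$ which are $p$-adic units.
\end{lemma}

\begin{proof}
The $b_j$ are units, since $\beta$ acts on $T_p(J)$ as the automorphism $g^{-1}\gamma^r$. Let $f\in1+t\Z[t]$. As $\beta$ has zero differential, $f(\beta)$ is a separable isogeny, so its degree is the order of its kernel on $J(\Fqb)$. The $p$-primary part of $J(\Fqb)$ is $T_p(J)\otimes\Qp/\Zp$. Hence (W1) gives
\begin{equation}\label{abs}
\prod_i|f(a_i)|_p=\bigl|\det(f(\beta)\mid T_p(J))\bigr|_p=\prod_j|f(b_j)|_p.
\end{equation}
By continuity, this holds for all $f\in1+t\Zp[t]$.

Let $h\in 1+t\Zp[t]$ be the minimal polynomial over $\Qp$ of a $p$-adic unit, rescaled to have constant term $1$. Take $f=h+p^Nt$. If $z$ is a root of $h$, then $|f(z)|_p=p^{-N}$. For any other $z\in\Qpb$, we have $|f(z)|_p=|h(z)|_p\ne0$ for large $N$. Letting $N\to\infty$ in \eqref{abs}, we find that equally many $a_i$ and $b_j$ are roots of $h$. So $h$ has the same multiplicity in the two polynomials $c_\beta$ and $\prod_j(t-b_j)$ of $\Qp[t]$.
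\end{proof}

\begin{lemma}\label{trace}
Let $N_r(g)$ be the number of points $y\in Y(\Fqb)$ with $\gamma^ry=gy$. For each $g\in G$,
\[
N_r(g)+\Tr_{\Zp}(g^{-1}\gamma^r\mid T)\longrightarrow0\quad\text{in $\Zp$, as $r\to\infty$.}
\]
\end{lemma}

\begin{proof}
Let $\phi:=g^{-1}F^r$, acting on $\bar X$, and let $\beta:=\phi_*$. Let $\nu$ be the number of components of $\bar X$ which $\phi$ maps to themselves. The other components contribute neither fixed points nor trace. By (W2), $\phi$ has $\nu(1+q^r)-\Tr\beta$ fixed points on $\bar X$. Of these, $\Tr(\phi\mid\Div(\bar S))=\nu+\Tr(\phi\mid D)$ lie in $\bar S$. With \eqref{motive}, this yields
\[
N_r(g)+\Tr_{\Zp}(g^{-1}\gamma^r\mid T)=\nu q^r-\bigl(\Tr\beta-\Tr(\beta\mid T_p(J))\bigr).
\]
By Lemma \ref{unitroots}, the term in brackets is the sum of the roots of $c_\beta$ of absolute value less than $1$. Since $\beta^{|G|}=F^{r|G|}$, the absolute values of the roots of $c_\beta$ are the $r$-th powers of those of the roots of $c_F$. So this sum tends to $0$.
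\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}(3)]
Define $Q:=\Theta_{S,\Sigma}/P\in1+u\Zp[G][[u]]$. Above a place $v\notin S$ there are $d_v|G|$ points $y$ of $Y$. They satisfy $\gamma^{d_v}y=\sigma_v^{-1}y$, and $\gamma^ry\in Gy$ only if $d_v\mid r$. (The inverse appears because $G$ acts on points by the rule $\ord_{gy}(gf)=\ord_y(f)$.) So, by \eqref{Euler}, the coefficient of $u^r$ in $u\Theta_{S,\Sigma}'/\Theta_{S,\Sigma}$ is congruent modulo $q^r\Z[G]$ to
\[
\sum_{v\notin S,\ d_v\mid r}d_v\,\sigma_v^{-r/d_v}=\frac1{|G|}\sum_{g\in G}N_r(g)\,g.
\]
The coefficient of $u^r$ in $-uP'/P$ is
\[
\Tr_{\Zp[G]}(\gamma^r\mid T)=\frac1{|G|}\sum_{g\in G}\Tr_{\Zp}(g^{-1}\gamma^r\mid T)\,g.
\]
Adding these and using Lemma \ref{trace}, we see that the coefficients of $uQ'/Q$ tend to $0$.

Let $\chi$ be a character of $G$. Then $\chi(Q)=\chi(\Theta_{S,\Sigma})/\chi(P)$ is a rational function, and the Taylor series of its logarithmic derivative converges on the disc $|u|_p\le1$. So the logarithmic derivative has no pole in this disc, and $\chi(Q)$ has neither zeros nor poles there. All zeros of $\chi(P)$ have absolute value $1$, because $\gamma$ is an automorphism of the lattice $T$. Hence $\chi(Q)$ is a polynomial, of the form $\prod_i(1-\alpha_iu)$ with $|\alpha_i|_p<1$.

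This holds for every $\chi$. Therefore $Q$ is a polynomial, and the powers of each coefficient of $Q-1$ tend to $0$ in $\Zp[G]$. Thus $Q(\gamma^{-1})-1$ is nilpotent modulo $p$, and $Q(\gamma^{-1})$ is a unit of the $p$-adically complete ring $\Zp[[G\times\Gamma]]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBL} B.~Angl\`es, A.~Bandini, F.~Bars and I.~Longhi, \emph{Iwasawa main conjecture for the Carlitz cyclotomic extension and applications}, Math. Ann. \textbf{376} (2020).

\bibitem{BC} A.~Bandini and E.~Coscelli, \emph{Stickelberger series and main conjecture for function fields}, Publ. Mat. \textbf{65} (2021).

\bibitem{BP} W.~Bley and C.~D.~Popescu, \emph{Geometric main conjectures in function fields}, arXiv:2209.02440.

\bibitem{BDL} D.~Burns, A.~Daoud and D.~Liang, \emph{On non-Noetherian Iwasawa theory}, arXiv:2401.02946.

\bibitem{GP} C.~Greither and C.~D.~Popescu, \emph{The Galois module structure of $\ell$-adic realizations of Picard $1$-motives and applications}, Int. Math. Res. Not. (2012), no.~5; arXiv:1005.0661.

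\bibitem{Hayes} D.~R.~Hayes, \emph{Stickelberger elements in function fields}, Compositio Math. \textbf{55} (1985).

\bibitem{Kis} H.~Kisilevsky, \emph{Multiplicative independence in function fields}, J. Number Theory \textbf{44} (1993).

\bibitem{LLTT} K.~F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{On the Iwasawa main conjecture of abelian varieties over function fields}, arXiv:1205.5945.

\bibitem{MilneAV} J.~S.~Milne, \emph{Abelian varieties}, in: Arithmetic Geometry (G.~Cornell and J.~H.~Silverman, eds.), Springer, 1986.

\bibitem{MilneJV} J.~S.~Milne, \emph{Jacobian varieties}, in: Arithmetic Geometry (G.~Cornell and J.~H.~Silverman, eds.), Springer, 1986.

\bibitem{Monsky} P.~Monsky, \emph{On $p$-adic power series}, Math. Ann. \textbf{255} (1981).

\bibitem{PY} C.~D.~Popescu and W.~Yin, \emph{Fitting ideals of projective limits of modules over non-Noetherian Iwasawa algebras}, arXiv:2409.11562.

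\bibitem{Serre} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Tate} J.~Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progress in Mathematics 47, Birkh\"auser, 1984.

\bibitem{Witte} M.~Witte, \emph{On a noncommutative Iwasawa main conjecture for function fields}, arXiv:1710.09113.

\end{thebibliography}

\end{document}
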